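# Embeddings of ultradistributions and hyperfunctions that preserve the Hörmander product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere, Vernaeve and Vindas embedded the ultradistributions of class $*$ into a differential algebra, preserving the product of ultradifferentiable functions of class $*$. Under the same hypotheses we construct an embedding that preserves the product of all ultradistributions with wave front directions in a given cone $\Gamma$, provided that $0\notin\operatorname{conv}\Gamma$. We show that this condition is necessary. The same embedding can be made to preserve the product on any Denjoy–Carleman class not excluded by their impossibility theorem, including classes strictly larger than $*$. The result on cones also holds for hyperfunctions.

## 1. Known results and new results

### 1.1. Setting

Let $(M_p)$ be a positive sequence with $M_0=1$ that satisfies

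$$\text{(M.1)}\ \ M_p^2\le M_{p-1}M_{p+1},\qquad \text{(M.2)}\ \ M_{p+q}\le AH^{p+q}M_pM_q\quad(A,H\ge1).$$

Put $\mu_p=M_p^{1/p}$ and $M(t)=\sup_p\log(t^p/M_p)$. The symbol $*$ stands for $(M_p)$ (Beurling) or $\{M_p\}$ (Roumieu). Roumieu variants of statements are given in square brackets.

The space $\mathcal E^*(\Omega)$ carries its usual topology and consists of the $f$ such that, for each compact $K\subset\Omega$ and every [some] $h>0$,
$$\|f\|_{K,h}=\sup_{x\in K,\alpha}\frac{|\partial^\alpha f(x)|}{h^{|\alpha|}M_{|\alpha|}}<\infty .$$
A $*$-ultradifferential operator is $P(D)=\sum a_\alpha D^\alpha$ with $a_\alpha=O(L^{|\alpha|}/M_{|\alpha|})$ for some [every] $L>0$.

We treat three sheaves $\mathcal F$ on $\mathbb R^d$.

- **(NQ)** $\sum M_{p-1}/M_p<\infty$, and $\mathcal F=\mathcal D^{*\prime}$ is the sheaf of ultradistributions of either type.
- **(An)** $*=\{p!\}$, and $\mathcal F$ is the sheaf of hyperfunctions.
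- **(Q)** $*=\{M_p\}$ is quasianalytic, $p=O(\mu_p)$, and $\mathcal F$ is Hörmander's sheaf of infrahyperfunctions [4, 7].

For a cone $\Gamma\subset\mathbb R^d\setminus\{0\}$ let
$$\mathcal F_\Gamma(\Omega)=\{u\in\mathcal F(\Omega):WF_*(u)\subset\Omega\times\Gamma\}.$$
In case (Q) we admit only distributions in $\mathcal F_\Gamma$. In all cases $\mathcal F_\emptyset=\mathcal E^*$. Our convention is $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$, with inverse $g\mapsto g^\vee$.

Let $\dagger$ be $(N_p)$ or $\{N_p\}$, where $N_0=1$ and $N$ satisfies (M.1) and (M.2)′: $N_{p+1}\le C^{p+1}N_p$. Consider the following properties of an associative commutative algebra $(\mathcal A,\circ)$. The first three come from [3].

- **(P.1)** $\mathcal F(\Omega)$ is linearly embedded in $\mathcal A$, and the function $1$ is the unit.
- **(P.2)** Every $*$-ultradifferential operator extends linearly to $\mathcal A$, and $P(D)(q\circ f)=\sum_\beta\frac1{\beta!}D^\beta q\circ P^{(\beta)}(D)f$ for all polynomials $q$ and all $f\in\mathcal A$.
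- **(P.3)$_\dagger$** On $\mathcal E^\dagger(\Omega)$, the product $\circ$ is the pointwise product.
- **(P.4)$_\Gamma$** $u_1\circ\dots\circ u_k=u_1\cdots u_k$ whenever $u_1,\dots,u_k\in\mathcal F_\Gamma(\Omega)$ satisfy Hörmander's condition. This condition says that no nonempty sum of covectors over a common point, taken from the sets $WF_*(u_j)$ with distinct $j$, vanishes.

### 1.2. Previous results

In case (NQ), Debrouwere, Vernaeve and Vindas [3, Theorem 5.6] embedded $\mathcal F$ into a sheaf of differential algebras $\mathcal G^*$ with (P.1), (P.2) and (P.3)$_*$. They also proved the following.

**Impossibility theorem** [3, Theorem 3.1]. *In case (NQ), no algebra satisfies (P.1), (P.2) and (P.3)$_\dagger$ if $(N_p/M_p)^{1/p}\to\infty$, or if $*=(M_p)$ and $\dagger=\{M_p\}$.*

They later treated hyperfunctions and infrahyperfunctions [4]. Debrouwere [1] treated the periodic case, and Debrouwere and Nigsch [2] gave a version invariant under analytic diffeomorphisms.

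These are the best results known to me. All of them preserve the product on $\mathcal E^*$, which is the case $\dagger=*$, $\Gamma=\emptyset$. In classical Colombeau theory, Hörmander products are in general recovered only up to association [11].

### 1.3. New results

For an infinite set $S\subset\mathbb N=\{1,2,\dots\}$, let $\mathcal E^*_S(\Omega)$ consist of the smooth $f$ such that, for each compact $K$ and every [some] $h>0$, there is $C$ with
$$\sup_K|\partial^\alpha f|\le C(h\mu_p)^{|\alpha|}\qquad(p\in S,\ |\alpha|\le p).$$
By Leibniz' rule this is an algebra. It contains $\mathcal E^*=\mathcal E^*_{\mathbb N}$, because $\mu_p$ is nondecreasing.

**Theorem A.** *Let $0\notin\operatorname{conv}\Gamma$. Let $S\subset\mathbb N$ be any infinite set in case (NQ), and let $S=\mathbb N$ otherwise. There are a sheaf $\mathcal H$ of differential algebras of Colombeau type and a sheaf monomorphism $\kappa:\mathcal F\to\mathcal H$ such that:*

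1. *on compactly supported sections, $\kappa$ is convolution with a net of entire functions;*
2. *$\kappa$ commutes with all $*$-ultradifferential operators, and (P.1), (P.2) hold;*
3. *$\kappa(uv)=\kappa(u)\kappa(v)$ for all $u,v\in\mathcal F_{\operatorname{conv}\Gamma}(\Omega)$;*
4. *$\kappa(fg)=\kappa(f)\kappa(g)$ for all $f,g\in\mathcal E_S^*(\Omega)$.*

*In case (NQ) with $\Gamma=\emptyset$, the restriction of $\kappa$ to $\mathcal E^*$ is the constant embedding.*

One may take for $\Gamma$ the lexicographically positive vectors. Then $\Gamma\cup-\Gamma=\mathbb R^d\setminus\{0\}$, so singularities are allowed in half of all directions.

The next theorem shows that Theorem A is sharp in both $\Gamma$ and $\dagger$.

**Theorem B.** *Let $\Omega\ne\emptyset$ be open, and put $\lambda=\liminf(N_p/M_p)^{1/p}$. In case (NQ), an algebra with (P.1), (P.2), (P.3)$_\dagger$ and (P.4)$_\Gamma$ exists if and only if $0\notin\operatorname{conv}\Gamma$ and*
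$$\begin{cases}\lambda=0&\text{if }*=(M_p)\text{ and }\dagger=\{N_p\},\\ \lambda<\infty&\text{in the other three cases.}\end{cases}\tag{1.1}$$
*In cases (An) and (Q), an algebra with (P.1), (P.2) and (P.4)$_\Gamma$ exists if and only if $0\notin\operatorname{conv}\Gamma$.*

For $\Gamma=\emptyset$ this is the exact converse of the impossibility theorem. For every $*$ in case (NQ), it applies to some $\mathcal E^\dagger\supsetneq\mathcal E^*$ that lies in no Gevrey class (§5).

For distributions and Gevrey–Beurling ultradistributions, and closed cones, no new algebra is needed.

**Theorem C.** *Consider either case (NQ) with $*=(M_p)$, $\omega=M$ and $\mathcal G=\mathcal G^{(M_p)}$, or the classical case $\mathcal E^*=C^\infty$, $\mathcal F=\mathcal D'$, $\omega(t)=\log(1+t)$ with Colombeau's special algebra $\mathcal G$. Assume that for some $\beta<1$*
$$\omega(st)\le A_1s^\beta\omega(t)\qquad(s\ge1,\ t\ge t_0).\tag{1.2}$$
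*Let $\Gamma$ be closed in $\mathbb R^d\setminus\{0\}$, with $0\notin\operatorname{conv}\Gamma$. Then there is a sheaf monomorphism $\kappa:\mathcal F\to\mathcal G$ with (P.1), (P.2) and (P.4)$_\Gamma$. For compactly supported $u$ it has the form $\kappa(u)=[(u*\phi_\varepsilon)_\varepsilon]$, and $u*\phi_\varepsilon\to u$ weakly.*

Condition (1.2) holds for $M_p=p!^\sigma$, $\sigma>1$. It also holds in the classical case, where (P.2) refers to operators of finite order.

**Scope.** Two features of the earlier embeddings cannot be kept when $\Gamma\neq\emptyset$.

- An affine function $\ell$ with gradient in $\Gamma$ acquires the inverse $(\ell+i0)^{-1}$. So it cannot be represented by the constant net near its zeros.
- Invariance under $x\mapsto-x$ would give $\ell$ the second inverse $(\ell-i0)^{-1}$. So diffeomorphism invariance is impossible.

We do not treat general weight functions or the regularity theory of [3].

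**Method and credits.** We shift the mollifier into the complex domain, so that $\kappa(f)$ is essentially $f(x+i\delta y)$. We cut off frequencies much later in the direction $y$ than in the direction $-y$, and we use only the scales $\mu_p$ with $p\in S$.

Multiplication through analytic representations goes back to Tillmann (see [11]). Band-limited mollifiers and extension from compact supports are taken from [3]. The cutoffs are those of Ehrenpreis and Hörmander. Colombeau algebras over other filters occur in [13], and lacunary derivative bounds are studied in [12].

## 2. Preliminaries

We write $B_r$ for the closed ball of radius $r$ about $0$.

By [8], multiplication and $*$-ultradifferential operators are continuous on $\mathcal E^*(\Omega)$, and $p/\mu_p\to0$ in case (NQ). We use the inequalities
$$2M(t)\le M(Ht)+\log A,\qquad \mu_{2p}\le AH\mu_p,\qquad e^{M(\mu_p)}\le AH^{2p}.\tag{2.1}$$
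The first is [8, Proposition 3.6], and the second follows from (M.2). For the third, put $m_p=M_p/M_{p-1}\ge\mu_p$. Then
$$e^{M(m_p)}=m_p^p/M_p\le M_{2p}/M_p^2\le AH^{2p}.\tag{2.2}$$

A *growth weight* is a nondecreasing $w:[0,\infty)\to[1,\infty)$ with $w(t)=O(e^{M(kt)})$ for some [every] $k>0$. The function $1+t$ is a growth weight, and so are products and dilates of growth weights.

For every continuous seminorm $\|\cdot\|$ on $\mathcal E^*(\Omega)$ there are a compact $K\subset\Omega$ and a growth weight $w$ such that
$$\sup_K|\partial^\alpha f|\le bt^{|\alpha|}\ \text{ for all }\alpha\quad\Longrightarrow\quad\|f\|\le b\,w(t).\tag{2.3}$$
Indeed, $\|f\|\le C_h\|f\|_{K,h}\le C_hb\,e^{M(t/h)}$ for some [every] $h$, with $C_h\ge1$. In the Roumieu case take the infimum over $h$.

We use the following standard facts.

**(F1)** The sheaf $\mathcal F$ is soft, and $*$-ultradifferential operators act on it as sheaf morphisms. A compactly supported section $u$ is a continuous functional on $\mathcal E^*(U)$ for every open $U\supset\operatorname{supp}u$. Its support equals its support as a hyperfunction [4, 7, 8]. By (2.3), $|\hat u(\xi)|\le w(|\xi|)$ for some growth weight $w$.

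**(F2)** If $\Gamma$ is convex and $0\notin\Gamma$, then $\mathcal F_\Gamma$ is a sheaf of algebras under the Hörmander product. For compactly supported factors in cases (NQ) and (Q), $\widehat{uv}=(2\pi)^{-d}\hat u*\hat v$.

In case (NQ), let $u$ have compact support. On each closed cone containing no direction of $WF_*(u)$, one has $\hat u(\xi)=O(e^{-M(k|\xi|)})$ for every [some] $k>0$. See [6, Chapters 8–9] and [9].

**(F3)** Let $E_t$ be the heat kernel. A compactly supported hyperfunction $u$ vanishes on every open set on which $u*E_t\to0$ locally uniformly as $t\to0^+$. This follows from Matsuzawa's characterization [10] of the analytic functionals supported in a compact set.

**Cutoffs.** Let $Q\subset\mathbb R^d$ be closed, $p\in\mathbb N$, $r>0$ and $\delta=p/r$. Convolve the indicator function of $Q+B_{r/4}$ with $p$ copies of a fixed nonnegative mollifier, scaled to radius $r/(4p)$. The result $\chi$ satisfies
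$$0\le\chi\le1,\quad\chi|_Q=1,\quad\operatorname{supp}\chi\subset Q+B_{r/2},\quad|\partial^\beta\chi|\le(c_0\delta)^{|\beta|}\ \ (|\beta|\le p),$$
where $c_0$ depends only on $d$. We call $\chi$ *the cutoff of $Q$*.

**Lemma 1.** *Let $a\in\mathbb R^d$ with $|a|\le2\delta$, and put $c_1=\sqrt d\,(c_0+2)$. If the integrals below converge, then*
$$|\partial^\alpha(e^{-a\cdot\xi}\chi)^\vee(x)|\le\min\Big\{1,\Big(\frac{c_1\delta}{|x|}\Big)^p\Big\}\int_{\operatorname{supp}\chi}e^{-a\cdot\xi}\big(e(|\xi|+r)\big)^{|\alpha|}d\xi .$$

*Proof.* The bound with $1$ is immediate. For the other, choose $j$ with $|x_j|\ge|x|/\sqrt d$ and integrate by parts $p$ times in $\xi_j$. Since $|\partial_j^l\xi^\alpha|\le(|\alpha|/r)^l(|\xi|+r)^{|\alpha|}$, Leibniz' rule gives
$$|\partial_j^p(\xi^\alpha e^{-a\cdot\xi}\chi)|\le e^{-a\cdot\xi}(|\xi|+r)^{|\alpha|}\big((c_0+2)\delta+\delta|\alpha|/p\big)^p .$$
The last factor is at most $((c_0+2)\delta)^pe^{|\alpha|}$. ∎

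## 3. The algebra and the embedding

### 3.1. Indices and scales

Replace $\Gamma$ by its convex hull. Let $\mathfrak L$ be the set of closed convex cones $\Lambda$ with $0\in\Lambda\subset\Gamma\cup\{0\}$.

Every closed cone in $\Gamma\cup\{0\}$ lies in a member of $\mathfrak L$, because the convex hull of its intersection with the unit sphere is a compact subset of $\Gamma$. In particular, $\mathfrak L$ is directed by inclusion.

For $\Lambda\neq\{0\}$, separation gives a unit vector $y=y_\Lambda$ and a number $c=c_\Lambda\in(0,1]$ with
$$y\cdot\xi\ge c|\xi|\qquad(\xi\in\Lambda).$$
For $\Lambda=\{0\}$ put $y=0$ and $c=1$.

Our nets are indexed by $(\Lambda,n,p)\in\mathfrak L\times\mathbb N\times S$, and we suppress the index. A statement holds *eventually* if it holds in the iterated sense
$$\exists\Lambda_0\ \forall\Lambda\supset\Lambda_0\ \ \exists n_0\ \forall n\ge n_0\ \ \exists p_0\ \forall p\in S,\ p\ge p_0 .$$
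This defines a proper filter.

A net of numbers $b$ is *moderate* if $|b|\le B^p$ eventually for some constant $B$. It is *negligible* if $|b|\le a^p$ eventually for every constant $a>0$. Any net that does not depend on $p$ is moderate.

A net $f$ in $\mathcal E^*(\Omega)$ is moderate (respectively negligible) if $\|f\|$ is so for every continuous seminorm. The moderate nets modulo the negligible ones form a presheaf of commutative differential algebras, on which the $*$-ultradifferential operators act. Let $\mathcal H$ be the associated sheaf.

Put
$$r=\mu_p/n^2\quad[\,r=n\mu_p\,],\qquad R=nr,\qquad\delta=p/r .$$
Then $\delta\to0$ along the filter. Hence $(L\delta)^p$ is negligible for each constant $L$.

If $w$ is a growth weight and $L>0$ depends only on $\Lambda$, then
$$w(LR)\ \text{ is moderate}.\tag{3.1}$$
In the Beurling case $LR=L\mu_p/n$, so $w(LR)\le Ce^{M(\mu_p)}$ for $n\ge n_0(\Lambda)$. In the Roumieu case, take $k=1/(Ln^2)$ in the definition of a growth weight to get $w(LR)\le C_{\Lambda,n}e^{M(\mu_p)}$. In both cases (2.1) gives (3.1).

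Combining (2.3) and (3.1) gives the following criterion.

**Lemma 2.** *Suppose that for each compact $K\subset\Omega$ there is a moderate (negligible) net $b$ such that, eventually, $\sup_K|\partial^\alpha f|\le b(9R)^{|\alpha|}$ for all $\alpha$. Then $f$ is moderate (negligible). This applies in particular to $f=g^\vee$ if $\operatorname{supp}g\subset B_{9R}$ and $\|g\|_{L^1}$ is moderate (negligible).*

### 3.2. The embedding

Let $\chi$ be the cutoff of
$$Q=\{\xi:|\xi|\le R,\ y\cdot\xi\ge-r\}.$$
For $0\le\theta\le\delta$ put
$$\psi=\chi^\vee,\qquad\phi_\theta=(e^{-\theta y\cdot\xi}\chi)^\vee=\psi(\cdot+i\theta y),\qquad\phi=\phi_\delta .$$
On $\operatorname{supp}\chi$ we have $|\xi|\le2R$ and $y\cdot\xi\ge-2r$. Hence $0\le\hat\phi_\theta\le e^{2p}$.

Suppose that $|a|\le2\delta$ and that $a\cdot\xi\ge-3p$ on $\operatorname{supp}\chi$; for example, $a=\theta y$. Lemma 1 gives
$$|\partial^\alpha\psi(x+ia)|\le b_0\min\{1,(c_1\delta/|x|)^p\}\,(9R)^{|\alpha|},\tag{3.2}$$
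where $b_0=(4R)^de^{3p}$ is moderate.

**Lemma 3.** *Let $0\le\theta\le\delta$, and let $u$ vanish on the open set $U$. Then $u*\phi_\theta$ is negligible on $U$ in each of the following cases:*

- *(a) $u$ is a compactly supported section of $\mathcal F$;*
- *(b) $u$ is a polynomially bounded measurable function;*
- *(c) $u$ is a net of compactly supported distributions with $|\langle u,f\rangle|\le b\|f\|_{C^l(\mathbb R^d)}$, where $l$ is fixed and $b$ is moderate.*

*Proof.* Let $K\subset U$ be compact. Choose an open neighbourhood $U'$ of $\mathbb R^d\setminus U$ at distance at least $\rho>0$ from $K$.

In case (a), apply (2.3) on $U'$ to the seminorm $|\langle u,\cdot\rangle|$ and the function $\partial^\alpha\phi_\theta(x-\cdot)$, with $x\in K$. By (3.2),
$$|\partial^\alpha(u*\phi_\theta)(x)|\le w(9R)\,b_0\,(c_1\delta/\rho)^p(9R)^{|\alpha|},$$
and Lemma 2 applies.

Case (c) is the same after inserting a fixed smooth cutoff supported in $U'$. In case (b), integrate (3.2) and use that $\int_{|z|\ge\rho}(1+|z|)^l(\rho/|z|)^pdz$ is bounded for $p\ge l+d+1$. ∎

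For a compactly supported section $u$, the net $u*\phi$ is moderate by (F1), (3.1) and Lemma 2. By Lemma 3(a), the germ of its class at a point depends only on the germ of $u$ there. Since $\mathcal F$ is soft, the formula
$$\kappa(u)=[u*\phi]$$
defines a sheaf morphism $\kappa:\mathcal F\to\mathcal H$. It commutes with each $P(D)$, because convolution does.

Let $q$ be a polynomial. Since $\hat\phi=e^{-\delta y\cdot\xi}$ near $0$, we have $q*\phi=q(\cdot+i\delta y)$. Lemma 3(b) then gives $\kappa(q)=[q(\cdot+i\delta y)]$. Thus $\kappa(1)=1$, and the Leibniz rule in (P.2) holds already for representatives.

### 3.3. Injectivity

Let $u$ have compact support, and suppose that $u*\phi$ is negligible on $U$. We show that $u=0$ on $U$ by undoing the shift.

Let $\chi'$ be the cutoff of $B_{r/2}$, and put $\psi'=(\chi')^\vee$ and $\phi'=(e^{\delta y\cdot\xi}\chi')^\vee$. Since $\operatorname{supp}\chi'\subset B_r\subset Q$,
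$$u*\psi'=(u*\phi)*\phi' .$$
By Lemma 1, $\phi'$ obeys the bound in (3.2). Let $K$ be a closed ball with $K+B_\rho\subset U$. Then
$$\sup_K|u*\psi'|\le b_0|B_\rho|\sup_{K+B_\rho}|u*\phi|+\|u*\phi\|_\infty\int_{|x|>\rho}|\phi'|,$$
and the right side is negligible. We can therefore fix $\Lambda$ and $n$ such that
$$\sup_K|u*\psi'|\le2^{-p}\quad\text{for all large }p\in S.\tag{3.3}$$

*Case (NQ).* As $p\to\infty$ we have $r\to\infty$. Dominated convergence on the Fourier side gives $u*\psi'\to u$ weakly. Hence $u=0$ in the interior of $K$.

*Cases (An) and (Q).* Here $S=\mathbb N$. For small $t>0$, let $p$ be minimal with $r\ge1/t$. By (2.1), $r\le AH/t$.

For every $\epsilon>0$ we have $|\hat u(\xi)|\le C_\epsilon e^{\epsilon|\xi|}$. Hence $\|u*\psi'\|_\infty=O(e^{\epsilon/t})$ for every $\epsilon>0$. Also $t|\xi|^2\ge|\xi|/2$ for $|\xi|\ge r/2$, so
$$\|(u-u*\psi')*E_t\|_\infty\le C\int_{|\xi|\ge r/2}e^{-|\xi|/4}d\xi\longrightarrow0 .$$
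At points of $K$ at distance at least $\rho'>0$ from $\partial K$, (3.3) gives
$$|u*\psi'*E_t|\le2^{-p}+Ce^{-\rho'^2/(8t)}\|u*\psi'\|_\infty\longrightarrow0 .$$
By (F3) and (F1), $u=0$ in the interior of $K$.

This proves that $\kappa$ is a monomorphism, and completes parts 1 and 2 of Theorem A.

## 4. Multiplicativity

### 4.1. A bilinear estimate

Put
$$V=\{\xi:y\cdot\xi\ge c|\xi|/2\},\qquad G=V\cup B_{r/2}.$$
The cone $V$ depends only on $\Lambda$, and the closure of its complement meets $\Lambda$ only at $0$.

**Lemma 4.** *Let $u,v$ be nets of compactly supported sections whose product satisfies $\widehat{uv}=(2\pi)^{-d}\hat u*\hat v$. Suppose that $|\hat u(\xi)|,|\hat v(\xi)|\le b\,w(|\xi|)$, with $b$ moderate and $w$ a fixed growth weight. Suppose also that*
$$T=\int_{\mathbb R^d\setminus G}(|\hat u(\xi)|+|\hat v(\xi)|)\,w(9n|\xi|)\,d\xi$$
*is negligible. If $\delta/2\le\theta\le\delta$, then $(uv)*\phi_\theta-(u*\phi_\theta)(v*\phi_\theta)$ is negligible.*

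*Proof.* The difference equals
$$(2\pi)^{-2d}\iint e^{ix\cdot(\xi+\eta)}\Delta(\xi,\eta)\,\hat u(\xi)\hat v(\eta)\,d\xi\,d\eta,\tag{4.1}$$
where
$$\Delta=\hat\phi_\theta(\xi+\eta)-\hat\phi_\theta(\xi)\hat\phi_\theta(\eta)=e^{-\theta y\cdot(\xi+\eta)}\big(\chi(\xi+\eta)-\chi(\xi)\chi(\eta)\big).$$
We have $|\Delta|\le e^{4p}$, and $\Delta=0$ unless $|\xi+\eta|\le4R$. By Lemma 2 it suffices to show that $\iint|\Delta\,\hat u(\xi)\hat v(\eta)|$ is negligible.

*The region outside $G\times G$.* Suppose that $\xi\notin G$ and $\Delta\ne0$. Then $|\xi|>r/2$, so $|\eta|\le|\xi|+4R\le9n|\xi|$. This part contributes at most $e^{4p}b\,|B_{4R}|\,T$, which is negligible. The part where $\eta\notin G$ is symmetric.

*The region $G\times G$.* Every $\xi\in G$ satisfies
$$y\cdot\xi\ge-r/2\qquad\text{and}\qquad y\cdot\xi\ge c|\xi|/2-r .$$
If $|\xi|+|\eta|\le R$, the first inequality shows that $\xi,\eta,\xi+\eta\in Q$, so $\Delta=0$. Where $\Delta\neq0$ we therefore have
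$$4R\ge y\cdot(\xi+\eta)\ge\tfrac c2(|\xi|+|\eta|)-2r\ge(cn/2-2)r .$$
Thus $|\xi|+|\eta|\le12R/c$, and $|\Delta|\le e^{-(cn/4-1)p}$ once $n\ge4/c$. This region contributes at most
$$e^{-(cn/4-1)p}\,\big(b\,w(12R/c)\,|B_{12R/c}|\big)^2 .$$
The first factor is negligible, since $c$ depends only on $\Lambda$. The second is moderate by (3.1). ∎

We record one way of bounding $T$. If $w(t)=(1+t)^l$ and
$$|\hat u(\xi)|+|\hat v(\xi)|\le b'(L\mu_p/|\xi|)^p\qquad(\xi\notin V),\tag{4.2}$$
then integration over $|\xi|>r/2$ gives, for $p\ge l+d+1$,
$$T\le Cb'(1+R)^{l+d}(2L\mu_p/r)^p.\tag{4.3}$$
In the Roumieu case the last factor is $(2L/n)^p$. So in that case $T$ is negligible if $b'$ is moderate and $L$ depends only on $\Lambda$.

Parts 3 and 4 of Theorem A are local, so fix $x_0\in\Omega$. For $u,v\in\mathcal F_\Gamma(\Omega)$, the wave front directions over a compact neighbourhood of $x_0$ form, together with $0$, a closed cone in $\Gamma\cup\{0\}$. This cone lies in some $\Lambda_0\in\mathfrak L$. We need only consider indices with $\Lambda\supset\Lambda_0$.

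### 4.2. Case (NQ)

*Part 3.* After multiplying by a cutoff in $\mathcal D^*$, we may assume that $u$ and $v$ are supported in that neighbourhood. Then $|\hat u|,|\hat v|\le w(|\xi|)$ for a growth weight $w$. By (F2),
$$|\hat u(\xi)|+|\hat v(\xi)|\le C_{\Lambda,k}\,e^{-M(k|\xi|)}\qquad(\xi\notin V)$$
for every $k$ [for some $k=k(\Lambda)$].

In the Beurling case choose $k=k(n)\ge n^3$ so large that
$$w(9nt)(1+t)^{d+1}=O(e^{M(kt/H)}).$$
In the Roumieu case this bound holds automatically for each fixed $\Lambda$ and $n$. By (2.1) and the inequality $e^{-M(t)}\le(\mu_p/t)^p$,
$$T\le C_{\Lambda,n}\,e^{-M(kr/(2H))}\le C_{\Lambda,n}\Big(\frac{2H\mu_p}{kr}\Big)^p .$$
The base is at most $2H/n$ [equals $2H/(kn)$], so $T$ is negligible. Lemma 4 with $\theta=\delta$ gives $\kappa(uv)=\kappa(u)\kappa(v)$.

*The constant embedding.* If $\Gamma=\emptyset$, then $y=0$ and $Q=B_R$. Let $f\in\mathcal D^*$, and take a continuous seminorm with growth weight $w$ as in (2.3). Fourier inversion gives
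$$\|f-f*\phi\|\le\int_{|\xi|\ge R}|\hat f(\xi)|w(|\xi|)\,d\xi.$$
This is negligible by the estimate just made for $T$.

*Part 4.* We may assume that $f,g\in\mathcal E^*_S$ have compact support. Their Fourier transforms are bounded, so we take $w=1$. For $p\in S$, integrating by parts $p$ times gives (4.2) for every [some] $L>0$, with $b'$ depending only on $L$.

In the Roumieu case $T$ is therefore negligible. In the Beurling case take $L=n^{-3}$. Then $b'$ is independent of $p$ and the last factor of (4.3) is $(2/n)^p$, so $T$ is again negligible. Lemma 4 proves part 4.

In the two remaining cases $\mathcal E_S^*=\mathcal E^*\subset\mathcal F_\Gamma$, so only part 3 needs proof.

### 4.3. Case (Q)

Take small concentric open balls $U\Subset X$ about $x_0$. Choose $\zeta_p\in C_c^\infty(X)$ with $0\le\zeta_p\le1$, $\zeta_p=1$ on $U$, and
$$|\partial^{\alpha+\beta}\zeta_p|\le C_\alpha(C_\alpha p)^{|\beta|}\qquad(|\beta|\le p).$$
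The sequences $\zeta_pu$, $\zeta_pv$ and $\zeta_p^2uv$ are bounded in $\mathcal E'$. By Lemma 3(c), their convolutions with $\phi$ represent $\kappa(u)$, $\kappa(v)$ and $\kappa(uv)$ on $U$.

Now use [6, Lemma 8.4.4]. On a closed cone containing no direction of $WF_*(u)$ over $\overline X$, it gives $|\widehat{\zeta_pu}(\xi)|\le C(C\mu_p/|\xi|)^p$, with $C$ independent of $p$.

Thus $\zeta_pu$ and $\zeta_pv$ satisfy (4.2) with $b'$ and $L$ depending only on $\Lambda$. Their Fourier transforms have a common polynomial bound, so (4.3) and Lemma 4 finish the proof.

### 4.4. Case (An)

The case $\Gamma=\emptyset$ is covered by §4.3, so we may take $\Lambda_0\ne\{0\}$. Let $U$, $X$ and $\zeta_p$ be as above, and put
$$W=\{a\in\mathbb R^d:a\cdot\xi>0\text{ for all }\xi\in\Lambda_0\setminus\{0\}\}.$$
We use two facts about boundary values [6, Theorems 9.3.3 and 9.3.4].

- Near $\overline X$, the hyperfunctions $u$ and $v$ are boundary values of functions $F_1$ and $F_2$ holomorphic on an open set $Z$. For each compact $Y\subset W$, the set $Z$ contains $\overline X+i(0,2\gamma]Y$ for some $\gamma\in(0,1]$. The product $uv$ is the boundary value of $F_3=F_1F_2$.
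- On $X$, the boundary value of $F_j$ agrees with an analytic functional $u_j$ supported in $\overline X$ that has the following property. Given $y\in W$ and a bounded complex neighbourhood $O$ of $\partial X$, for all small $t>0$ and all entire $\varphi$,
$$\Big|u_j(\varphi)-\int_XF_j(x+ity)\varphi(x+ity)\,dx\Big|\le C_{t,y,O}\sup_O|\varphi|.\tag{4.4}$$

Apply the first fact to $Y=y+B_{3c/4}\subset W$, which gives $\gamma=\gamma(\Lambda)$. Let $O$ be the $1/(2n^2)$-neighbourhood of $\partial X$. Fix $t=t(\Lambda,n)\le\min\{\gamma,1/(2n)\}$ such that (4.4) holds for $j=1,2,3$. The constants in (4.4) are then independent of $p$.

*Step 1: reduction to functions.* Since $\mu_p\le p$, we have $\delta\ge1/n$ and $R\le n^2p$. So $\theta=\delta-t$ lies in $[\delta/2,\delta]$. For $z\in O$, the vector $a=\delta y-\operatorname{Im}z$ satisfies the hypotheses of (3.2).

Apply (4.4) to $\varphi=\partial^\alpha\phi(x-\cdot)$ with $x\in U$. For large $n$, the distance $|x-\operatorname{Re}z|$ has a fixed positive lower bound for $z\in O$. By (3.2) and Lemma 2,
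$$u_j*\phi-\big(1_XF_j(\cdot+ity)\big)*\phi_\theta$$
is negligible on $U$.

Put $f_j=\zeta_pF_j(\cdot+ity)$ for $j=1,2$. By Lemma 3(c), the nets $f_1*\phi_\theta$, $f_2*\phi_\theta$ and $(f_1f_2)*\phi_\theta$ represent $\kappa(u)$, $\kappa(v)$ and $\kappa(uv)$ on $U$. The functions $\hat f_j$ are bounded independently of $p$. It remains to prove (4.2) for them, with $L$ independent of $n$.

*Step 2: Fourier decay.* Let $\xi\notin V$, and put $a=y-\frac{3c}4\xi/|\xi|$. Then $a\in Y$, $|a|\le2$ and $a\cdot\xi\le-c|\xi|/4$. Set $\Phi(z)=F_j(z+ity)e^{-iz\cdot\xi}$.

For $0\le\tau\le\gamma$, the vector $ty+\tau a$ lies in the compact set $[t,2\gamma]Y$. Hence
$$\int_X|\Phi(x+i\tau a)|\,dx\le b'e^{-c\tau|\xi|/4},\qquad b'=b'(\Lambda,n).$$
Define
$$I(\tau)=\int\Phi(x+i\tau a)\sum_{l<p}\frac{(i\tau\,a\cdot\partial)^l\zeta_p(x)}{l!}\,dx .$$
Then $I(0)=\hat f_j(\xi)$. Differentiating and integrating by parts, the sum telescopes:
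$$I'(\tau)=-\frac{\tau^{p-1}}{(p-1)!}\int\Phi(x+i\tau a)\,(ia\cdot\partial)^p\zeta_p(x)\,dx .$$
There is a constant $c_2$ with $|(a\cdot\partial)^l\zeta_p|\le(c_2p)^l$ for $l\le p$. Therefore
$$|\hat f_j(\xi)|\le|I(\gamma)|+\int_0^\gamma|I'(\tau)|\,d\tau\le b'e^{c_2p}e^{-c\gamma|\xi|/4}+b'\Big(\frac{4c_2p}{c|\xi|}\Big)^p .$$
Since $e^{-s}\le(\mu_p/s)^p$ and $p\le e\mu_p$, this gives (4.2) with $L$ depending only on $\Lambda$. Now (4.3) and Lemma 4 complete the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Sufficiency.** Part 3 of Theorem A and (F2) give (P.4)$_\Gamma$ by induction on the number of factors.

In case (NQ), choose $S$ so that $\lambda_p=(N_p/M_p)^{1/p}\to\lambda$ along $S$. Log-convexity gives
$$N_q\le N_p^{q/p}=(\lambda_p\mu_p)^q\qquad(q\le p).$$
If $\lambda<\infty$, it follows that $\mathcal E^{(N_p)}\subset\mathcal E_S^{(M_p)}$ and $\mathcal E^{(N_p)}\subset\mathcal E^{\{N_p\}}\subset\mathcal E_S^{\{M_p\}}$. If $\lambda=0$, then also $\mathcal E^{\{N_p\}}\subset\mathcal E_S^{(M_p)}$. So under (1.1), part 4 of Theorem A gives (P.3)$_\dagger$.

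**Necessity of (1.1).** Suppose that (1.1) fails. Then either $\lambda_p\to\infty$, or $*=(M_p)$ and $\mathcal E^{\{M_p\}}\subset\mathcal E^\dagger$. The impossibility theorem of [3] excludes both.

**Necessity of $0\notin\operatorname{conv}\Gamma$.** We use only (P.1) and (P.4)$_\Gamma$. The obstruction is a multidimensional form of the Poincaré–Bertrand identity.

Suppose that $\xi_0+\dots+\xi_k=0$ with all $\xi_j\in\Gamma$ and $k\ge1$ minimal. Any $k$ of these vectors are linearly independent. Otherwise there would be a relation with nonconstant coefficients, and subtracting its least coefficient times $\sum\xi_j$ would give a shorter positive relation.

Fix $x_0\in\Omega$, and put
$$\ell_j=\xi_j\cdot(x-x_0),\qquad u_j=(\ell_j+i0)^{-1}=-i\int_0^\infty e^{i\tau\ell_j}d\tau .$$
The wave front directions of $u_j$ are the positive multiples of $\xi_j$. So $u_j\in\mathcal F_\Gamma(\Omega)$, and any $k$ of the $u_j$ satisfy Hörmander's condition. By (P.4)$_\Gamma$, we have $\ell_j\circ u_j=1$, and hence
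$$\sum_{j=0}^k\prod_{l\ne j}u_l=(\ell_0+\dots+\ell_k)\circ u_0\circ\dots\circ u_k=0.\tag{5.1}$$

Now compute the left side as a distribution. Put $z=(\ell_1,\dots,\ell_k)$. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$ and $e_0=-e_1-\dots-e_k$, so that $\ell_l=e_l\cdot z$ for all $l$.

Let $K_j$ be the cone spanned by the $e_l$ with $l\ne j$. These generators have determinant $\pm1$, and the cones $K_0,\dots,K_k$ tile $\mathbb R^k$. Therefore
$$\sum_j\prod_{l\ne j}u_l=(-i)^k\sum_j\int_{K_j}e^{iz\cdot\tau}d\tau=(-2\pi i)^k\delta_0(z),$$
where $\delta_0$ is the Dirac measure on $\mathbb R^k$. This is nonzero near $x_0$, which contradicts (5.1) and (P.1). ∎

**Strictly larger classes always occur.** Let $M$ be as in (NQ). Put $p_0=0$ and $p_{j+1}=2^{p_j}$. Let $\log N_p$ be the piecewise linear interpolation of $\log M_p$ at the points $p_j$. Then $N$ is log-convex, $N\ge M$ and $\lambda=1$.

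On $[p_j,p_{j+1}]$ the slope of $\log N_p$ lies between $\log\mu_{p_{j+1}}$ and $\log m_{p_{j+1}}$. By (2.1) and (2.2), $\mu_p$ and $m_p$ grow at most polynomially. So the slope is $O(p_j)$, which gives (M.2)′. Theorem B therefore applies with $\dagger$ of the same type as $*$.

The lower bound on the slope gives $N_{2p_j}^{1/(2p_j)}\ge C^{-1}2^{p_j/2}$. If $\mathcal E^{(N_p)}$ were contained in some $\mathcal E^{(p!^\sigma)}$, the closed graph theorem, tested on exponentials, would give $N_p\le C^{p+1}p!^\sigma$. This is false, so $\mathcal E^\dagger$ lies in no Gevrey class. Since $\mathcal E^*$ does lie in one, $\mathcal E^\dagger\supsetneq\mathcal E^*$.

## 6. Proof of Theorem C

Replace $\Gamma$ by its convex hull, which is again closed in $\mathbb R^d\setminus\{0\}$. Choose a unit vector $y$ and $c\in(0,1)$ such that $\Gamma$ lies in the interior of $V=\{\xi:y\cdot\xi\ge c|\xi|\}$.

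For $\varepsilon\in(0,1]$ put
$$r=1/\varepsilon,\qquad p=1+\lfloor\omega(r)\rfloor,\qquad\delta=p/r .$$
By (1.2), $\delta\to0$ as $\varepsilon\to0$.

The algebra $\mathcal G$ is defined by the scale $e^{M(k/\varepsilon)}$, or $\varepsilon^{-k}$ in the classical case. By (1.2) and (2.1), a net is moderate exactly when each seminorm is $O(B^p)$ for some $B$. It is negligible exactly when each seminorm is $O(a^p)$ for every $a>0$. Growth weights are now those that are $O(e^{k\omega})$ for some $k$.

A moderate net is negligible as soon as its suprema on compact sets are negligible ([3, Proposition 4.2], [5, Theorem 1.2.3]).

Let $\chi$ be the cutoff of $Q=V+B_r$, and put $\phi=\phi_\varepsilon=(e^{-\delta y\cdot\xi}\chi)^\vee$. On $\operatorname{supp}\chi$ we have $y\cdot\xi\ge-2r$ and $y\cdot\xi\ge c|\xi|-4r$. In particular $\hat\phi\le e^{2p}$.

With $s=1+|\xi|/r$ and $r\ge t_0$, condition (1.2) gives, on $\operatorname{supp}\chi$,
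$$-\delta y\cdot\xi+k\omega(|\xi|+r)\le p\,(5-cs+kA_1s^\beta)\le C_kp .$$
Since $e^{-k\omega(|\xi|)}$ is integrable for large $k$, we conclude that
$$\int_{\operatorname{supp}\chi}e^{-\delta y\cdot\xi}\,w(|\xi|+r)\,d\xi\quad\text{is moderate for every growth weight }w.\tag{6.1}$$

**The morphism.** Let $u$ have compact support. By Fourier inversion and (6.1), $u*\phi$ is moderate. By Lemma 1 and (6.1), $\phi$ is negligible on $\mathbb R^d\setminus\{0\}$. Hence $u*\phi$ is negligible off $\operatorname{supp}u$.

As in §3.2, we obtain a sheaf morphism $\kappa:\mathcal F\to\mathcal G$ commuting with every $P(D)$. The decay in Lemma 1 again gives $\kappa(q)=[q(\cdot+i\delta y)]$ for polynomials $q$. So $\kappa(1)=1$ and the Leibniz rule holds.

**Convergence and injectivity.** We have $\hat\phi\to1$ pointwise. For $|\xi|\ge r$,
$$\hat\phi(\xi)\le e^{2p}\le e^{2+2\omega(|\xi|)}.$$
For $t_0\le|\xi|\le r$, condition (1.2) gives $\delta|\xi|\le1+A_1\omega(|\xi|)$. For $|\xi|\le t_0$, the quantity $\delta|\xi|$ is bounded.

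Thus $\hat\phi$ is dominated by a fixed growth weight, and $u*\phi\to u$ weakly by dominated convergence. Consequently $\kappa$ is injective on stalks.

**Multiplicativity.** Let $u,v\in\mathcal F_\Gamma$ have compact support, with $|\hat u|,|\hat v|\le w(|\cdot|)$. Use formula (4.1) with $\theta=\delta$, and put $G=V\cup B_{r/2}$. Since $G\subset G+G\subset Q$, the function $\Delta$ vanishes on $G\times G$.

The inequality $w(|\eta|)\le w(2|\xi|)\,w(2|\xi+\eta|)$ and (6.1) give
$$\int|\Delta(\xi,\eta)\,\hat v(\eta)|\,d\eta\le b\,w(2|\xi|)$$
with $b$ moderate. Outside $V$ we have $\hat u=O(e^{-k\omega(|\xi|)})$ for every $k$. So, for every $k$,
$$\int_{\mathbb R^d\setminus G}|\hat u(\xi)|\,w(2|\xi|)\,d\xi=O(e^{-k\omega(r/2)}),$$
which is negligible by (1.2). The region $\eta\notin G$ is symmetric.

The moderate net $(uv)*\phi-(u*\phi)(v*\phi)$ thus has negligible supremum, and so it is negligible. Localization and induction on the number of factors give (P.4)$_\Gamma$. ∎
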